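\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\vb}{\vec{b}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\title[A short proof of free boundary regularity]{Porous Medium Equation with a Drift:\\ A Short Proof of Free Boundary Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kim and Zhang on the non-degeneracy and the $C^{1,\alpha}$ regularity of the free boundary for directionally monotone solutions of the porous medium equation with a drift. A change of unknown sends the free boundary to infinity, so that every comparison takes place at an interior point of the positive set. Non-degeneracy then follows from one quadratic barrier, and $C^{1,\alpha}$ regularity from a second one and the interior Harnack inequality.
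\end{abstract}

\maketitle

\section{Introduction}

This paper concerns bounded, non-negative weak solutions of
\begin{equation}\label{main}
\varrho_t=\Delta\varrho^m+\nabla\cdot(\varrho\,\vb)\quad\text{ in }Q_2,
\end{equation}
where $m>1$ and $Q_r:=\{x\in\R^d:|x|<r\}\times(-r,r)$. In the set $\Omega:=\{\varrho>0\}$ the pressure $u:=\frac{m}{m-1}\varrho^{m-1}$ satisfies
\begin{equation}\label{premain}
u_t=(m-1)u\Delta u+|\nabla u|^2+\vb\cdot\nabla u+fu,\qquad f:=(m-1)\nabla\cdot\vb .
\end{equation}
The object of study is the \emph{free boundary} $\Gamma:=\partial\Omega\cap Q_2$. Formally it advances with speed $|\nabla u|$ relative to the \emph{streamlines}, the solutions of
\[
X'(t)=-\vb(X(t),t),
\]
and so its regularity is tied to a lower bound on $|\nabla u|$. Our standing assumption on the drift is that
\begin{equation}\label{drift}
\vb\text{ and }\nabla\cdot\vb\text{ are bounded and Lipschitz continuous in }(x,t).
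\end{equation}

\medskip

\textbf{Literature}

\medskip

For $\vb=0$, the lower bound on $\Delta u$ is due to Aronson and B\'enilan \cite{AB}, and the H\"older continuity of the free boundary to Caffarelli and Friedman \cite{CF}. Caffarelli, V\'azquez and Wolanski \cite{CVW} proved Lipschitz continuity and non-degeneracy for large times. From these two properties Caffarelli and Wolanski \cite{CW} derived $C^{1,\alpha}$ regularity, and Koch \cite{Koch} obtained smoothness. Kienzler, Koch and V\'azquez \cite{KKV} showed that flat solutions are smooth, and asked whether monotonicity in a cone of directions is enough. This was recently confirmed by Liu, Wang and Zhou \cite{LWZ}. They construct approximations that preserve the cone and prove upper gradient bounds for them. They use these bounds to simplify the comparison argument for linear growth, pass to a lower gradient bound by rescaling and Harnack's inequality, and conclude with the theory of \cite{Koch}.

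\medskip

For $\vb\neq0$, the results proved below are those of Kim and Zhang \cite{KZ}. Their proof of non-degeneracy combines smooth approximations, inf-convolutions with variable radius in the manner of \cite{Caf,CJK}, and a drift version of a lemma of \cite{CF}. A further argument carries the estimate from $\Gamma$ to the nearby level sets. They then adapt the cone enlargement scheme of \cite{CW} to the drift.

\bigskip

\textbf{Discussion of main results and difficulties}

\medskip

For a unit vector $\mu\in\R^d$ and $\theta\in(0,\pi/2]$, let $W_{\theta,\mu}:=\{y\in\R^d: y\cdot\mu\geq|y|\cos\theta\}$. We work under the following hypotheses.
\begin{itemize}
\item[(H1)] $\Delta u\geq-C_0$ in $Q_2$ in the sense of distributions, for some $C_0\geq0$.
\item[(H2)] In $Q_2$, $u(\cdot,t)$ is non-decreasing in every direction of $W_{\theta,\mu}$.
\item[(H3)] If $(x_0,t_0)\in\Gamma\cap\overline{Q_1}$ and $X$ is the streamline with $X(t_0)=x_0$, then there are arbitrarily small $s>0$ for which $u(\cdot,t_0-s)$ vanishes near $X(t_0-s)$.
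\end{itemize}
The first two are as in \cite{KZ}. In place of (H3), it is assumed there that $\Gamma$ is of \emph{type two}. This includes the requirement that, for some $C_*,\beta,s_*>0$,
\begin{equation}\label{typetwo}
u(x,t_0-s)=0\quad\text{ whenever }0<s<s_*\text{ and }|x-X(t_0-s)|\leq C_*s^\beta ,
\end{equation}
and so it implies (H3). The drift in \cite{KZ} has bounded $C^{3,1}_{x,t}$ norm, which there also controls $\partial_t\nabla\vb$ (see Sections 5 and 6 of that paper). Thus \eqref{drift} holds as well.

\medskip

Below, $\calB_r(z)$ is the open ball in space-time and $u_\mu:=\mu\cdot\nabla u$.

\begin{theorem}{\rm[Local non-degeneracy, Corollary \ref{cor nondeg}]}\label{thm A}
Assume {\rm(H1)--(H3)}. There are $\kappa_*,\ell>0$ such that for every $z_0=(x_0,t_0)\in\Gamma\cap\overline{Q_1}$,
\[
u_\mu\geq\kappa_*\ \text{ in }\Omega\cap\calB_\ell(z_0),\qquad u(x_0+\tau\mu,t_0)\geq\kappa_*\tau\ \text{ for }0<\tau<\ell .
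\]
\end{theorem}

For the regularity of $\Gamma$ we add, as in \cite{KZ}, the condition that for some $A>0$
\begin{equation}\label{cond ii}
u_t\leq A(u_\mu+u+1)\quad\text{ weakly in }Q_1 .
\end{equation}

\begin{theorem}{\rm[Regularity, Section \ref{sec reg}]}\label{thm B}
Assume {\rm(H1)--(H3)} and \eqref{cond ii}. Then $u$ is Lipschitz continuous in $Q_1$, and $\Gamma\cap Q_{1/2}$ is a $C^{1,\alpha}$ hypersurface of $\R^{d+1}$ for some $\alpha\in(0,1)$.
\end{theorem}

These two statements contain Theorem 1.3, Theorem 1.4 and Proposition 1.5 of \cite{KZ}. The last of them, the bound on $u_\mu$ near $\Gamma$, is obtained here without \eqref{cond ii}. We do not recover the stronger conclusions that \cite{LWZ} reaches for $\vb=0$, namely smoothness and the removal of \eqref{cond ii} from Theorem \ref{thm B}.

\medskip

Let us explain the idea. By (H3), $u$ vanishes in a ball $B$ at some earlier time. At that time, an inequality of the form ``$u_\mu+u\geq$ a bump function supported in $B$'' holds on the positive set for the trivial reason that the positive set does not meet $B$. We show that the maximum principle propagates this inequality forward in time. When the free boundary enters $B$, the inequality has become the non-degeneracy estimate.

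There are two obstacles. The first is that the extremum might lie on $\Gamma$, where nothing is known about the derivatives of $u$. We remove it by replacing $u$ with a function $F_\eps(u)$ that obeys almost the same differential inequality and tends to $-\infty$ at $\Gamma$. The second is that $\nabla u$ enters the linearized equation and is not known to be bounded. We remove it by minimizing over the direction of the difference quotient too. The first order condition in the direction then bounds the gradient at the only point where a bound is needed.

The same computation, with another barrier, gives a Harnack inequality up to $\Gamma$ for positive directional derivatives of $u$, and Theorem \ref{thm B} follows. No approximating solutions, inf-convolutions, comparison principle for weak solutions or regularity theory on a fixed degenerate boundary are used. The only outside results are the two classical ones stated in Section \ref{sec prelim}.

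\medskip

Several ingredients have earlier sources. Minimizing over the direction is a doubling of variables \cite{CIL}, related to the convolutions of \cite{Caf}. The function $F_\eps$ plays the role of the viscosity subsolution condition on $\Gamma$ from \cite{CV}. A maximum principle for a combination of $u$ and a first derivative, based on (H1), yields non-degeneracy for smooth root-concave solutions in \cite{DHL}. Lemma \ref{lem lip} is the argument of \cite{KZ}. The two steps of Proposition \ref{prop harnack}, interior gain followed by a barrier built from the solution, follow the pattern of \cite{CW} and \cite{KZ}. Proving $C^{1,\alpha}$ regularity through quotients of derivatives goes back to Athanasopoulos and Caffarelli \cite{AC}.

\section{Preliminaries}\label{sec prelim}

\noindent$\circ$ \textbf{Notations.}

\begin{itemize}
\item Points of space-time are $z=(x,t)$, and $\calB_r:=\calB_r(0)$. We write $\hat\nabla:=(\nabla,\partial_t)$ and $\partial_p:=p\cdot\hat\nabla$ for $p\in\R^{d+1}$, and we identify $\mu$ with $(\mu,0)$.
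\item We set $\gamma:=\sin\theta$, so that $\xi\in W_{\theta,\mu}$ whenever $|\xi-\mu|\leq\gamma$. Also
\[
M:=1+\sup u,\qquad N:=2\big(mC_0+\Lip\vb+\|f\|_\infty+\Lip f\big),\qquad\sigma:=1+\|\vb\|_\infty+N .
\]
\item $\calP$ is the linear operator
\[
\calP\phi:=\phi_t-(m-1)u\Delta\phi-\vb\cdot\nabla\phi .
\]
Thus \eqref{premain} reads $\calP u=|\nabla u|^2+fu$, and $\calP\phi\leq0$ at an interior local minimum of $\phi$.
\item $o(1)$ denotes a quantity that tends to $0$ as $\eps\to0$, uniformly in $(x,t)$, with all other parameters fixed.
\end{itemize}

\medskip

\noindent$\circ$ \textbf{Two classical results.}

\medskip

Weak solutions are understood in the usual sense, as in \cite{KZ}. We use this notion only through the next statement, which combines the continuity theorem of DiBenedetto with the interior theory of uniformly parabolic equations.

\begin{theorem}[\cite{DiB,LSU}]\label{thm interior}
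Let $\varrho$ be a bounded, non-negative weak solution of \eqref{main}, with \eqref{drift}. Then $u$ is continuous in $Q_2$. In the open set $\Omega$ it is $C^2$ in $x$ and $C^1$ in $t$, and it solves \eqref{premain} classically.
\end{theorem}

In particular (H1) and \eqref{cond ii} hold pointwise in $\Omega$ and $\Omega\cap Q_1$ respectively. The second result is the interior Harnack inequality, in the form obtained by applying it along a chain of small cylinders.

\begin{theorem}[\cite{KS}]\label{thm harnack}
Let $S$ be a segment of length at most $\Lambda$ from $(x^*,t^*)$ to $(x,t)$, where $t\geq t^*+1$. Let $w\geq0$ be a classical solution of $w_t=a\Delta w+\vec{B}\cdot\nabla w+gw$ in the $\Lambda^{-1}$-neighbourhood of $S$, with $\Lambda^{-1}\leq a\leq\Lambda$ and $|\vec{B}|,|g|\leq\Lambda$. Then $w(x,t)\geq c\,w(x^*,t^*)$, where $c>0$ depends only on $d$ and $\Lambda$.
\end{theorem}

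\section{Penalization of the Pressure}\label{sec pen}

In this section we derive the one differential inequality on which both theorems rest. For $\eps>0$ and $0<y\leq M$, define
\[
F_\eps(y):=y-\int_y^M\Big[\big(1+(\eps/\tau)^{1/m}\big)^m-1\Big]\,d\tau,\qquad\text{and}\qquad U_\eps:=F_\eps(u)\ \text{ in }\Omega .
\]
The integrand is at least $\eps/\tau$, and it tends to $0$ with $\eps$ uniformly on $[y,M]$. Therefore
\begin{equation}\label{U}
U_\eps\leq u,\qquad U_\eps\to u\text{ pointwise in $\Omega$ as }\eps\to0,\qquad F_\eps(y)\to-\infty\text{ as }y\to0 .
\end{equation}

\begin{lemma}\label{lem pen}
In $\Omega$ we have $\calP U_\eps\leq|\nabla U_\eps|^2+fu+o(1)$.
\end{lemma}

\begin{proof}
Write $F=F_\eps$ and $a:=(\eps/u)^{1/m}$. Then $F'(u)=(1+a)^m$ and $uF''(u)=-a(1+a)^{m-1}$. By the chain rule and \eqref{premain},
\[
\calP U_\eps=\big(F'-(m-1)uF''\big)|\nabla u|^2+fuF' .
\]
By Bernoulli's inequality $1+ma\leq(1+a)^m$,
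\[
F'-(m-1)uF''=(1+a)^{m-1}(1+ma)\leq(F')^2 .
\]
Finally $uF'=(u^{1/m}+\eps^{1/m})^m=u+o(1)$, because $u$ is bounded.
\end{proof}

Next we compare $U_\eps$ with a translate of $u$.

\begin{lemma}\label{lem touch}
Assume {\rm(H1)}. Let $v:=u(\cdot+p)$ with $p\in\R^{d+1}$, let $\lambda=\lambda(t)$ be $C^1$, and let $\phi$ be $C^2$ in $x$ and $C^1$ in $t$. Suppose that
\[
(1+\lambda)v-U_\eps-\phi
\]
has a local minimum at a point of $\Omega$ where $v\geq u$ and $|\lambda|\leq\frac12$. Then at this point
\begin{equation}\label{touch}
\begin{aligned}
\lambda'v-\lambda(1+\lambda)|\nabla v|^2\leq\ &\calP\phi+3|\nabla v||\nabla\phi|+|\nabla\phi|^2\\
&+N\big(v-u+|p||\nabla v|+|p|v+|\lambda|v\big)+o(1).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since $v\geq u>0$ at the point, both functions are classical solutions near it. With $\vb_p:=\vb(\cdot+p)$ and $f_p:=f(\cdot+p)$, the equation for $v$ is
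\begin{equation}\label{Pv}
\calP v=|\nabla v|^2+(m-1)(v-u)\Delta v+(\vb_p-\vb)\cdot\nabla v+f_pv .
\end{equation}
At the minimum $\nabla U_\eps=(1+\lambda)\nabla v-\nabla\phi$ and $\calP\big((1+\lambda)v-U_\eps-\phi\big)\leq0$. By Lemma \ref{lem pen},
\[
\lambda'v+(1+\lambda)\calP v\leq\calP\phi+|(1+\lambda)\nabla v-\nabla\phi|^2+fu+o(1).
\]
Insert \eqref{Pv} and expand the square. Then \eqref{touch} follows from $(v-u)\Delta v\geq-C_0(v-u)$, from $|\vb_p-\vb|\leq|p|\Lip\vb$, and from
\[
fu-(1+\lambda)f_pv=-f(v-u)+(f-f_p)v-\lambda f_pv .\qedhere
\]
\end{proof}

\section{Monotonicity and Expansion Imply Non-degeneracy}\label{sec nondeg}

Theorem \ref{thm A} is a consequence of the following explicit estimate.

\begin{theorem}\label{thm nondeg}
Assume {\rm(H1)} and {\rm(H2)}. Let $(x_0,t_0)\in\overline{Q_1}$, and let $X$ be the streamline with $X(t_0)=x_0$. Suppose that for some $0<s\leq\frac{\gamma}{24\sigma}$ and $0<r\leq\frac12$,
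\begin{equation}\label{empty}
u(x,t_0-s)=0\quad\text{ if }|x-X(t_0-s)|\leq r .
\end{equation}
Then, with $\delta:=\frac{\gamma^2r^2}{4dm}$,
\[
u_\mu+u\geq\frac\delta4\quad\text{ in }\Omega\cap\Big\{|t-t_0|\leq\frac s4,\ |x-X(t)|\leq\frac r4\Big\}.
\]
\end{theorem}

\begin{proof}
Shift time so that $t_0=0$. For $|t|\leq s$ and $x,\xi\in\R^d$, define
\[
\zeta(x,t,\xi):=\frac{s-t}{2s}-\frac{|x-X(t)|^2}{r^2}-\frac{|\xi-\mu|^2}{\gamma^2},
\]
and let $K$ be the compact set where $|t|\leq s$ and $\zeta\geq0$. On $K$ we have $\zeta\leq1$, $|x-X(t)|\leq r$ and $|\xi-\mu|\leq\gamma$. Fix $0<h\leq\frac18$, so that all points considered below lie in the domain of $u$. Put
\[
\lambda(t):=4\sigma h(t+s)\in[0,h/2].
\]
We claim that
\begin{equation}\label{claim}
(1+\lambda(t))\,u(x+h\xi,t)-u(x,t)\geq h\delta\,\zeta(x,t,\xi)\quad\text{ on }K\cap\{u(x,t)>0\}.
\end{equation}
Taking $\xi=\mu$, dividing by $h$ and letting $h\to0$ gives $u_\mu+u\geq\delta\zeta(x,t,\mu)$. In the set of the statement $\zeta(x,t,\mu)\geq\frac38-\frac1{16}>\frac14$, so the theorem follows from the claim.

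\medskip

\noindent\textbf{Proof of \eqref{claim}.} Suppose that it fails. By \eqref{U}, for every small $\eps$ the function
\[
(1+\lambda(t))\,u(x+h\xi,t)-U_\eps(x,t)-h\delta\,\zeta(x,t,\xi)
\]
takes a negative value on $K\cap\{u(x,t)>0\}$. It tends to $+\infty$ as $u(x,t)\to0$, so it attains a negative minimum at some $(x,t,\xi)$ in this set. Let $v:=u(\cdot+h\xi,\cdot)$ for this $\xi$. By (H2), at the minimum point
\begin{equation}\label{gap}
0\leq v-u\leq(1+\lambda)v-U_\eps<h\delta\zeta\leq h\delta .
\end{equation}
Hence $\zeta>0$, which forces $t<s$. Moreover $t>-s$ by \eqref{empty}, because $u(x,t)>0$. So the minimum is interior in all variables. Since $v>0$ there, we may differentiate in $\xi$ and find $(1+\lambda)\nabla v=\delta\nabla_\xi\zeta$. Thus
\begin{equation}\label{grad}
|\nabla v|\leq2\delta/\gamma .
\end{equation}

Now keep $\xi$ fixed. We have $|\nabla\zeta|\leq2/r$ and, using $X'=-\vb(X,t)$ and $u\leq v$,
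\[
\calP\zeta=-\frac1{2s}+\frac{2(x-X)\cdot\big(\vb(x,t)-\vb(X,t)\big)}{r^2}+\frac{2d(m-1)}{r^2}\,u\leq-\frac1{2s}+\sigma+\frac v\delta .
\]
Apply Lemma \ref{lem touch} with $\phi=h\delta\zeta$ and $p=(h\xi,0)$, and divide by $h$. With $|p|\leq2h$, $\lambda(1+\lambda)\leq h$, \eqref{gap} and \eqref{grad}, the result is
\[
4\sigma v-\frac{4\delta^2}{\gamma^2}\leq-\frac{\delta}{2s}+\sigma\delta+v+\frac{12\delta^2}{\gamma r}+\frac{4\delta^2}{r^2}+\sigma\Big(\delta+\frac{4\delta}{\gamma}+\frac52v\Big)+o(1).
\]
Since $\sigma\geq1$, the terms containing $v$ can be discarded. As $\gamma,r\leq1$, what remains implies
\[
\frac{\delta}{2s}\leq\frac{6\sigma\delta}{\gamma}+\frac{20\delta^2}{\gamma^2r^2}+o(1)\leq\frac{11\sigma\delta}{\gamma}+o(1).
\]
The left side is at least $12\sigma\delta/\gamma$, so this is false for small $\eps$.
\end{proof}

\begin{corollary}\label{cor nondeg}
Theorem \ref{thm A} holds.
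\end{corollary}

\begin{proof}
Let $z_0\in\Gamma\cap\overline{Q_1}$. By (H3) there are $s$ and $r$ as in Theorem \ref{thm nondeg}. Since $u$ is continuous and $u(z_0)=0$, there is a ball around $z_0$ in which $u\leq\delta/8$, and hence $u_\mu\geq\delta/8$ at points of $\Omega$. The set $\Gamma\cap\overline{Q_1}$ is compact, so the radius and the lower bound can be taken independent of $z_0$. This is the first estimate. For the second, integrate it in the direction $\mu$ from points of $\Omega$ that converge to $z_0$.
\end{proof}

\begin{remark}
If \eqref{typetwo} holds with the same constants at all points, one may take $s=\min\{\frac{\gamma}{24\sigma},\frac{s_*}2\}$ and $r=\min\{C_*s^\beta,\frac12\}$ throughout. Then $\kappa_*=\frac{\gamma^2r^2}{32dm}$, and $\ell$ depends only on $r,s,\sigma,\kappa_*$ and the modulus of continuity of $u$.
\end{remark}

\begin{remark}
In parts of \cite{KZ} the free boundary is defined slice by slice, as the union of the sets $\partial\{u(\cdot,t)>0\}\times\{t\}$. Under (H1) and (H2) this gives the same set in $\overline{Q_1}$. Indeed, suppose that $(x_0,t_0)\in\partial\Omega\cap\overline{Q_1}$ and that $u(\cdot,t_0)$ vanishes near $x_0$. Since $u_t-\vb\cdot\nabla u\geq-\sigma u$ in $\Omega$, positivity persists along streamlines. So \eqref{empty} holds for some $s$ and $r$, and the proof above gives $u(x_0+\tau\mu,t_0)>0$ for small $\tau>0$, a contradiction.
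\end{remark}

\section{Non-degeneracy Implies Regularity}\label{sec reg}

In this section we assume (H1)--(H3) and \eqref{cond ii}, and we prove Theorem \ref{thm B}.

\begin{lemma}\label{lem lip}
The pressure $u$ is Lipschitz continuous in $Q_1$.
\end{lemma}

\begin{proof}
By \eqref{premain}, (H1) and \eqref{cond ii}, in $\Omega\cap Q_1$ we have
\[
|\nabla u|^2-\sigma|\nabla u|-\sigma M\leq u_t\leq A(|\nabla u|+M+1).
\]
This bounds $|\nabla u|$, and then $|u_t|$. Since $u$ is continuous and vanishes outside $\Omega$, the lemma follows.
\end{proof}

Fix $\bar z\in\Gamma\cap Q_{1/2}$. By Lemma \ref{lem lip} and Theorem \ref{thm A} there are $L\geq1$ and $0<\ell\leq\frac14$, independent of $\bar z$, such that
\begin{equation}\label{L}
|\hat\nabla u|\leq L\quad\text{ and }\quad u_\mu\geq1/L\qquad\text{ in }\Omega\cap\calB_\ell(\bar z).
\end{equation}
We will use the following observation. If $\partial_pu\geq a\geq0$ in the intersection of $\Omega$ with an open ball, and both $z$ and $z+p$ lie in this ball, then
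\begin{equation}\label{segment}
u(z+p)\geq u(z)+a\quad\text{ provided that }z\in\overline\Omega .
\end{equation}
For $z\in\Omega$ this holds because $u$ cannot decrease to zero along the segment, and it extends to $\overline\Omega$ by continuity.

\medskip

The main step is a Harnack inequality that holds up to the free boundary. Let $R:=8L^2$.

\begin{proposition}\label{prop harnack}
There is $c\in(0,1)$, depending only on $m,d,\sigma,L$, with the following property. Let $z_0\in\Gamma$ and $\calB_{Rr}(z_0)\subset\calB_\ell(\bar z)$. Then $z^*:=z_0+r(3L^2\mu,-2)$ lies in $\Omega$, and for every $p\in\R^{d+1}$,
\[
\partial_pu\geq r|p|\ \text{ in }\Omega\cap\calB_{Rr}(z_0)\quad\Longrightarrow\quad\partial_pu\geq c\,\partial_pu(z^*)\ \text{ in }\Omega\cap\calB_{r/2}(z_0).
\]
\end{proposition}

\begin{proof}
Note that $r<1$. Replace $u$ by $r^{-1}u(z_0+r\,\cdot)$ and $\vb$ by $\vb(z_0+r\,\cdot)$. The form of \eqref{premain} is unchanged, so Section \ref{sec pen} applies, and now
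\[
N\leq\sigma r,\qquad 0\in\Gamma,\qquad z^*=(3L^2\mu,-2),\qquad\text{\eqref{L} holds in }\Omega\cap\calB_R .
\]
For $z\in\Omega\cap\overline{\calB_1}$ we have $z^*-z=3L^2\mu+e$ with $|e|\leq3$. Thus $\partial_{z^*-z}u\geq0$ by \eqref{L}, and so
\begin{equation}\label{path}
u\geq u(z)\quad\text{ on the segment }[z,z^*]\subset\overline{\calB_{5L^2}} .
\end{equation}
In particular $z^*\in\Omega$.

We may assume that $|p|=1$. Let $\kappa\in(0,1)$ be a constant to be fixed in Step 2. For $0<h\leq\kappa/L$, set $v:=u(\cdot+hp)$ and $w:=v-u$. By the hypothesis and \eqref{segment},
\begin{equation}\label{w}
rh\leq w\leq\kappa\quad\text{ in }\Omega\cap\calB_{R-1}.
\end{equation}

\medskip

\noindent\textbf{Step 1: away from the free boundary.} Let $z\in\overline{\calB_1}$ with $u(z)\geq\kappa$. By \eqref{path}, in the $\frac{\kappa}{2L}$-neighbourhood of $[z,z^*]$ we have $\frac\kappa2\leq u\leq v\leq LR$. Subtracting \eqref{premain} from \eqref{Pv} gives there
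\[
\calP w=(\nabla u+\nabla v)\cdot\nabla w+gw,\qquad g:=(m-1)\Delta v+f+\frac{(\vb_{hp}-\vb)\cdot\nabla v+(f_{hp}-f)v}{w}.
\]
The equation for $v$ and \eqref{L} bound $|v\Delta v|$, and by \eqref{w}
\[
|\vb_{hp}-\vb|+|f_{hp}-f|\leq Nh\leq\sigma w .
\]
So $g$ is bounded in terms of $m,\sigma,L,\kappa$. The time coordinate of $z$ exceeds that of $z^*$ by at least $1$. Theorem \ref{thm harnack} therefore gives $c_\kappa\in(0,1)$, depending only on $m,d,\sigma,L,\kappa$, such that
\begin{equation}\label{interior}
w\geq c_\kappa w(z^*)\quad\text{ in }\overline{\calB_1}\cap\{u\geq\kappa\}.
\end{equation}

\medskip

\noindent\textbf{Step 2: near the free boundary.} Define
\[
\eta:=\frac{c_\kappa w(z^*)}{4\kappa}\in\Big(0,\frac14\Big],\qquad\phi(z):=2\eta\kappa\,(1-2|z|^2),\qquad D:=\overline{\calB_1}\cap\{0<u\leq\kappa\}.
\]
In $D$ we have $v\leq2\kappa$. Hence $\eta v+\phi\leq4\eta\kappa$ in $D$, and $\eta v+\phi\leq0$ in $D\cap\partial\calB_1$. We claim that, for a suitable $\kappa$,
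\begin{equation}\label{claim2}
w\geq\eta v+\phi\quad\text{ in }D .
\end{equation}
If not, then by \eqref{U} the function $(1-\eta)v-U_\eps-\phi$ attains a negative minimum over $D$ for every small $\eps$. At the minimum point
\[
0<rh\leq w\leq v-U_\eps<\eta v+\phi\leq4\eta\kappa=c_\kappa w(z^*).
\]
This excludes $|z|=1$, and by \eqref{interior} it excludes $u=\kappa$. So the minimum is interior, and Lemma \ref{lem touch} applies with $\lambda=-\eta$ and the shift $hp$. The left side of \eqref{touch} is $\eta(1-\eta)|\nabla v|^2\geq\eta/(2L^2)$. On the right side, the derivatives of $\phi$ and the quantities
\[
v-u=w,\qquad Nh\leq\sigma w,\qquad|\lambda|v
\]
are all bounded by a multiple of $\eta\kappa$, while $u,v\leq2$ and $|\nabla v|\leq L$. Therefore
\[
\frac{\eta}{2L^2}\leq C\eta\kappa+o(1),
\]
where $C\geq1$ depends only on $m,d,\sigma,L$, and not on $\kappa$. We fix $\kappa:=1/(4CL^2)$ and obtain a contradiction for small $\eps$. This proves \eqref{claim2}.

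\medskip

In $\calB_{1/2}$ we have $\phi\geq\eta\kappa=\frac14c_\kappa w(z^*)$. So \eqref{interior} and \eqref{claim2} give $w\geq\frac14c_\kappa w(z^*)$ in $\Omega\cap\calB_{1/2}$. Divide by $h$ and let $h\to0$.
\end{proof}

For a unit vector $e\in\R^{d+1}$ consider the quotient $q_e:=\partial_eu/u_\mu$. By \eqref{L}, $|q_e|\leq L^2$ in $\Omega\cap\calB_\ell(\bar z)$.

\begin{corollary}\label{cor osc}
There are $\alpha\in(0,1)$ and $C>0$, depending only on $m,d,\sigma,L,\ell$, such that
\[
\omega(r):=\osc_{\Omega\cap\calB_r(z_0)}q_e\leq Cr^\alpha\quad\text{ for all }z_0\in\Gamma\cap\calB_{\ell/2}(\bar z)\text{ and }0<r\leq\ell/2 .
\]
\end{corollary}

\begin{proof}
Let $Rr\leq\ell/2$, so that $r\leq1/(2L)$. Let $a^+$ and $a^-$ be the supremum and the infimum of $q_e$ in $\Omega\cap\calB_{Rr}(z_0)$, and set
\[
p^\pm:=\pm(a^\pm\mu-e)+4L^3r\mu .
\]
Then $|p^\pm|\leq4L^2$, and in $\Omega\cap\calB_{Rr}(z_0)$
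\[
\partial_{p^\pm}u=\big(|a^\pm-q_e|+4L^3r\big)u_\mu\geq4L^2r\geq r|p^\pm| .
\]
By Proposition \ref{prop harnack} and \eqref{L}, for $z^\pm\in\Omega\cap\calB_{r/2}(z_0)$,
\[
|a^\pm-q_e(z^\pm)|+4L^3r\geq cL^{-2}\,|a^\pm-q_e(z^*)| .
\]
Adding the two inequalities, and using $a^-\leq q_e(z^*)\leq a^+$, we find
\[
\omega(r/2)\leq(1-cL^{-2})\,\omega(Rr)+8L^3r .
\]
Choose $\alpha\in(0,1)$ with $(2R)^{-\alpha}>1-cL^{-2}$. Since $\omega\leq2L^2$, the estimate follows by induction over the radii $\frac\ell2(2R)^{-k}$, $k\geq0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm B}.}
By Lemma \ref{lem lip} it remains to treat $\Gamma$ near $\bar z$. Choose coordinates with $\bar z=0$ and $\mu=e_d$, and write $z=(y,x_d)$ with $y=(x_1,\dots,x_{d-1},t)$. Let $\ell':=\ell/(6L^2)$ and consider the cylinder
\[
\Sigma:=\{|y|<\ell',\ |x_d|<2L^2\ell'\}\subset\calB_{\ell/2}.
\]
If $|y|<\ell'$ and $p=(y,2L^2\ell')$, then $\partial_pu\geq L\ell'$ by \eqref{L}. Since $0\in\overline\Omega$ and $u(0)=0$, \eqref{segment} shows that $u\geq L\ell'$ on the top of $\Sigma$ and $u=0$ on its bottom.

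By \eqref{L} and the implicit function theorem, for $0<\tau<L\ell'$ the level set $\{u=\tau\}\cap\Sigma$ is a $C^1$ graph $x_d=G_\tau(y)$ over $\{|y|<\ell'\}$. It satisfies
\[
|\nabla_yG_\tau|\leq L^2,\qquad|G_\tau-G_{\tau'}|\leq L|\tau-\tau'|,\qquad\partial_eG_\tau(y)=-q_e(y,G_\tau(y))
\]
for unit vectors $e$ in the $y$ variables. Hence, as $\tau\to0$, $G_\tau$ converges uniformly to a Lipschitz function $G$ with $G(0)=0$. In $\Sigma$ we have $\Omega=\{x_d>G(y)\}$ and $\Gamma=\{x_d=G(y)\}$.

Take any ball $\{|y-y_0|<r\}\subset\{|y|<\ell'\}$, and let $z_0:=(y_0,G(y_0))\in\Gamma$. For $\tau<r$, the graph of $G_\tau$ over this ball lies in $\Omega\cap\calB_{3L^2r}(z_0)$. By Corollary \ref{cor osc}, on this ball $\partial_eG_\tau$ takes its values in an interval of length $Cr^\alpha$ that does not depend on $\tau$. Passing to the limit in the sense of distributions, $\partial_eG$ lies in the closure of this interval almost everywhere on the ball. Thus the essential oscillation of $\nabla_yG$ on every ball of radius $r$ is at most $Cr^\alpha$, and $G$ is $C^{1,\alpha}$ near $0$. The constants do not depend on $\bar z$. \hfill$\Box$

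\end{document}
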